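# A proof of C. C. Yang's periodicity conjecture: the equation $f^nf^{(k)}=\varphi$ has finitely many entire solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi\not\equiv0$ be an entire function of arbitrary growth. We prove that $ff^{(k)}=\varphi$ has at most $12$ entire solutions. For $n\ge2$, we prove that an entire solution of $f^nf^{(k)}=\varphi$ is unique up to a root of unity. It follows that a transcendental entire function $f$ is periodic whenever $f^nf^{(k)}$ is. This settles Yang's conjecture and its generalized form for entire functions.

## 1. Introduction

Throughout, $n$ and $k$ are positive integers.

**Conjecture.** *If $f$ is a transcendental entire function and $f^nf^{(k)}$ is periodic, then $f$ is periodic.*

The case $n=1$ is due to C. C. Yang (see [3]). The general case is the generalized Yang conjecture [6, 8].

### Previous results

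- Wang and Hu [3] proved the case $k=1$.
- For $n=1$, the conjecture holds if $f$ has a finite Picard exceptional value (Liu–Yu [4], Liu–Korhonen [5]).
- It holds if $f$ has hyper-order less than one and a finite Borel exceptional value (Lü–Zhang [7]). Further partial results are in [6, 8].
- Zhao, Yang, Yang and Liao [9] recently treated $ff''=H^2$ with $H$ entire and periodic.
- The same authors [10] completed the proof of the analogue for $n=1$ when $f$ is meromorphic with at least one pole. They record, in November 2026, that the entire case is open for $k\ge2$.

### New results

We prove a finiteness theorem in which periodicity plays no role. Put

$$\mu_k=\begin{cases}1,&\gcd(k,6)=1,\\ 2,&k\text{ even},\\ 3,&k\equiv3\pmod 6.\end{cases}$$

**Theorem 1.** *Let $\varphi\not\equiv0$ be entire, and consider*

$$f^nf^{(k)}=\varphi.\tag{1}$$

*(a) If $n\ge2$, any two entire solutions differ by a constant factor $\varepsilon$ with $\varepsilon^{n+1}=1$.*

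*(b) If $n=1$, there are at most $4\mu_k$ entire solutions.*

**Corollary 2.** *The conjecture holds for all $n$ and $k$. If $c$ is a period of $f^nf^{(k)}$, then $f$ has period $(n+1)c$ when $n\ge2$, and period $lc$ for some $1\le l\le4\mu_k$ when $n=1$.*

Indeed, $f^nf^{(k)}\not\equiv0$, and all the translates $f(z+jc)$ solve the same equation (1). Together with [10], this also proves the case $n=1$ for all transcendental meromorphic functions.

The bounds $4$ and $8$ in (b) are sharp. Let $\omega^k=-1$. The four functions $\pm e^z\pm e^{\omega z}$ give the same $\varphi$. For even $k$, so do the eight functions

$$\pm\cosh z\pm\cosh\omega z,\qquad \pm\sinh z\pm\sinh\omega z.$$

For $k\equiv3\pmod6$, put $x_j=\exp(e^{2\pi ij/3}z)$. The eight functions $\pm\prod_{j=0}^2(1+\epsilon_jx_j)$, with $\epsilon_j=\pm1$ and $\epsilon_0\epsilon_1\epsilon_2=1$, all give $\varphi=\sum(x_j^2-x_j^{-2})$. We do not know whether $12$ is attained for these $k$.

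### Method

We follow the scheme of Ng and Wu [1], which builds on Eremenko [2]. One finds the dominant balances and their Fuchs indices, deduces that only finitely many solutions are possible, and concludes that two translates coincide.

In [1, 2] this is done at a pole. Our functions have no poles, so we do it at infinity, where the indicial equation is $\theta^k=-n$. For $n\ge2$, the inequality $|\theta|>1$ leads to a Liouville theorem (§§3–4). For $n=1$ we have $|\theta|=1$. We then find places where all solutions simultaneously resemble $\pm e^z\pm e^{\omega z}$ (§§5–6), and compute the compatibility conditions there (§7).

The use of subharmonic limits follows Eremenko and Sodin [16]. The selection of discs in §4 is modelled on Zalcman's lemma [15].

## 2. Subharmonic limits

"Subharmonic" means subharmonic in $\mathbb C$ and not identically $-\infty$. We write $\partial=\partial/\partial z$ and $W(F,G)=F'G-FG'$. Zeros are counted with multiplicity. We use the following standard facts about subharmonic functions $a,b,y$.

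**(S1)** A sequence bounded in $L^1_{\rm loc}$ has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. The gradients then converge in $L^1_{\rm loc}$, and the Laplacians converge weakly [11, §3.2].

**(S2)** We have $a\in L^2_{\rm loc}\cap W^{1,1}_{\rm loc}$, and $\nabla a=\nabla b$ a.e. on $\{a=b\}$. If $a\le b$ a.e., then $a\le b$ everywhere. If $a$ is bounded above, it is constant.

**(S3)** Locally bounded subharmonic functions belong to $H^1_{\rm loc}$. If $y\in H^1_{\rm loc}$, then $\Delta y$ charges no polar set. If also $a,b\in H^1_{\rm loc}$, then

$$\int\chi\,\Psi(a-b)\,d\Delta y=-\int\nabla\big(\chi\Psi(a-b)\big)\cdot\nabla y$$

for $\chi\in C_c^\infty$ and $\Psi\in C^1(\mathbb R)$ with $\Psi,\Psi'$ bounded. This follows by mollifying $a$ and $b$.

**(S4)** We have $\Delta\max(a,b)=\Delta a$ on $\{a>b\}$. If $a\le b$, then $\Delta a\le\Delta b$ on $\{a=b>-\infty\}$ (Grishin's lemma). See [12, 13].

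Let $T=T_\nu\to\infty$. For a sequence $F=(F_\nu)$ of entire functions, $[F]$ denotes the subharmonic $L^1_{\rm loc}$-limit of $T_\nu^{-1}\log|F_\nu|$, when it exists. We usually omit the index $\nu$. If two pairs of functions are related by a fixed invertible matrix, they have the same $\max([F],[G])$ and the same $[W(F,G)]$.

Statements like the next one are known for sequences of polynomials; compare [17].

**Lemma 3.** *If $[F]$ exists, then $T^{-j}F^{(j)}/F\to(2\partial[F])^j$ locally in measure for each $j\ge1$. Consequently, whenever the limits exist:*

- *$[F^{(k)}]\le[F]$, with equality a.e. where $\nabla[F]\ne0$;*
- *$[W(F,G)]\le[F]+[G]$, with equality a.e. where $\nabla[F]\neq\nabla[G]$.*

*Proof.* The case $j=1$ is (S1). On a fixed disc write
$$L=F'/F=\sum_i(z-z_i)^{-1}+H,$$
where the sum is over the $O(T)$ zeros in a larger disc. There $H$ is holomorphic with $L^1$-norm $O(T)$. Hence its derivatives are $O(T)$ on the smaller disc.

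For $l\ge1$ put $\beta=3/(2l+2)<1$. Then
$$\int\Big(\sum_i|z-z_i|^{-l-1}\Big)^\beta\le\sum_i\int|z-z_i|^{-3/2}=O(T).$$
Thus $L^{(l)}/T^{l+1}\to0$ in measure. Now $F^{(j)}/F-L^j$ is a linear combination of products $\prod_l(L^{(l)})^{e_l}$ with $\sum(l+1)e_l=j$, each containing a factor with $l\ge1$. This proves the first assertion. The others follow because $(\log T)/T\to0$. ∎

**Lemma 4.** *Let $a,b$ be subharmonic and $0<\kappa\le1$. Suppose that*
$$\nabla a\cdot\nabla(a-b)\ge\kappa|\nabla a|^2\quad\text{a.e.}$$
*Then $\mathbf 1_{\{a\ge b\}}\nabla a\in L^2_{\rm loc}$. If $a\le b$, then $a$ is constant.*

*Proof.* The hypothesis passes to $a_M=\max(a,-M)$ and $b_M=\max(b,-M)$. Put $w=a_M-b_M$, which is locally bounded, and $\Psi(t)=t+\sqrt{1+t^2}$. Apply (S3) and Cauchy–Schwarz to $\int\chi^2\Psi(w)\,d\Delta a_M\ge0$. This gives the Caccioppoli inequality

$$\int\chi^2\Psi'(w)|\nabla a_M|^2\le\frac4{\kappa^2}\int|\nabla\chi|^2\frac{\Psi(w)^2}{\Psi'(w)}.$$

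We have $\Psi'\ge1$ on $[0,\infty)$, $\Psi^2/\Psi'\le2(1+t^2)$, and $|w|\le|a-b|\in L^2_{\rm loc}$. Letting $M\to\infty$ proves the first claim.

If $a\le b$, then $w\le0$, so $\Psi(w)^2/\Psi'(w)\le1$. There are cutoffs $\chi$ equal to $1$ on any given disc with $\int|\nabla\chi|^2$ arbitrarily small. Hence every $a_M$ is constant. ∎

## 3. The dominant balance

In §§3–4, $\varepsilon$ ranges over the $(n+1)$-st roots of unity. Suppose $f^nf^{(k)}=g^ng^{(k)}\not\equiv0$. If $f/g$ is constant, it is such a root of unity. Otherwise we call $f,g$ *independent* and put $F_\varepsilon=f-\varepsilon g$. Substituting $g^{(k)}=(f/g)^nf^{(k)}$ gives

$$\frac{F_\varepsilon^{(k)}}{F_\varepsilon}=-\frac{f^{(k)}}f\sum_{l=1}^n\Big(\frac f{\varepsilon g}\Big)^l.\tag{2}$$

**Lemma 5.** *Let $(f_\nu,g_\nu)$ be independent pairs. Suppose that, for some constants $C_{\varepsilon,\nu}$, the functions $T^{-1}\log|F_\varepsilon|-C_{\varepsilon,\nu}$ converge in $L^1_{\rm loc}$ to subharmonic functions $v_\varepsilon$. Put $\gamma_\varepsilon=2\partial v_\varepsilon$. At almost every point, one of the following holds.*

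*(i) All $\gamma_\varepsilon$ vanish. We call such a point flat.*

*(ii) There are $\eta,\theta,\gamma$ with $\eta^{n+1}=1$, $\theta^k=-n$ and $\gamma\ne0$, such that $\gamma_\eta=\theta\gamma$ and $\gamma_\varepsilon=\gamma$ for all $\varepsilon\ne\eta$.*

*If all $C_{\varepsilon,\nu}=0$, then in case (ii) we also have $v_\varepsilon=\max_{\varepsilon'}v_{\varepsilon'}$ for $\varepsilon\ne\eta$.*

*Proof.* Pass to a subsequence along which the given convergences, and those of Lemma 3, hold a.e. We may also assume that each difference $C_{\varepsilon,\nu}-C_{\varepsilon',\nu}$ converges in $[-\infty,\infty]$. By (S2), almost every point $z$ has the following property: if $F_\varepsilon(z)/F_{\varepsilon'}(z)$ has a finite nonzero subsequential limit, then $\gamma_\varepsilon(z)=\gamma_{\varepsilon'}(z)$.

Fix such a point. Interchanging $f$ and $g$ permutes the $F_\varepsilon$ up to constant factors. So we may assume that $f/g$ tends to a finite limit $\eta$ along a subsequence. Then $F_\varepsilon/g\to\eta-\varepsilon$, and the $\gamma_\varepsilon$ with $\varepsilon\ne\eta$ have a common value $\gamma$.

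For every $\varepsilon$ we obtain $T^{-k}F_\varepsilon^{(k)}/g\to(\eta-\varepsilon)\gamma^k$. Therefore
$$T^{-k}f^{(k)}/g\to\eta\gamma^k,\qquad T^{-k}g^{(k)}/g\to\gamma^k.$$
The differential equation gives $(\eta^{n+1}-1)\gamma^k=0$. If $\eta^{n+1}\ne1$, the point is flat. If $\eta^{n+1}=1$, then (2) gives $\gamma_\eta^k=-n\gamma^k$, so (i) or (ii) holds. The last assertion follows from $F_\varepsilon/g\to\eta-\varepsilon$. ∎

**Lemma 6.** *Two independent entire solutions of (1) cannot both have order zero.*

*Proof.* Suppose first that $f,g$ are polynomials. They have the same degree $d\ge k$, and $f/g\to\varepsilon$ at infinity for some $\varepsilon$. With $e=\deg F_\varepsilon$, identity (2) gives
$$e(e-1)\cdots(e-k+1)=-n\,d(d-1)\cdots(d-k+1)<0,$$
which is impossible.

Otherwise the number $N(r)$ of zeros of $\prod F_\varepsilon$ in $|z|\le r$ is unbounded, and is $O(r^\beta)$ for every $\beta>0$. Let $r_\nu$ maximize $N(r)r^{-1/\nu}$ on $[\nu,\infty)$. Put $T=N(r_\nu)$ and $R=\nu r_\nu$. Summing over the zeros $z_i$ of the product, we get

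$$\sum_{|z_i|>r_\nu}\min\Big(1,\frac R{|z_i|}\Big)=\int_1^\infty\frac{N(tR)-T}{t^2}\,dt\le T\int_1^\infty\frac{(\nu t)^{1/\nu}-1}{t^2}\,dt=o(T).$$

By Hadamard's theorem, the logarithmic derivative of $F_\varepsilon(R\zeta)$ is $\sum(\zeta-z_i/R)^{-1}$, summed over the zeros of $F_\varepsilon$. On a fixed disc, each term has $L^1$-norm $O(\min(1,R/|z_i|))$. So, along a subsequence, this sum divided by $T$ tends to $c_\varepsilon/\zeta$ in $L^1_{\rm loc}$, where $c_\varepsilon\ge0$ and $\sum c_\varepsilon=1$.

By the Poincaré inequality, Lemma 5 applies with $v_\varepsilon=c_\varepsilon\log|\zeta|$. It gives $\theta\ge0$ with $\theta^k=-n$, a contradiction. ∎

## 4. A nonconstant limit, and the case $n\ge2$

Let $f_1,\dots,f_N$ be distinct entire solutions of (1), at least two of them independent. Let $\mathcal F$ be the finite list consisting of:

- all the $f_j$;
- for each independent pair $f,g$ among them, the functions $f-\varepsilon g$ and $W(f,g)$;
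- if $n=1$, also $(f+g)^{(k)}$ for each such pair.

None of these vanishes identically; for the last kind, use (2).

The next proposition makes growth assumptions unnecessary.

**Proposition 7.** *There are $z_\nu\in\mathbb C$, $r_\nu,c_\nu>0$ and $T_\nu\to\infty$ with the following property. If the list $\mathcal F$ is formed from the functions $c_\nu f_j(z_\nu+r_\nu\zeta)$, then $[F]$ exists for every $F\in\mathcal F$, and some $[f_j]$ is nonconstant.*

*Proof.* Put $(d_F,w_F)=(2,1)$ for the Wronskians, $(1,k)$ for the $k$-th derivatives, and $(1,0)$ otherwise. For a disc $D=D(z,r)$ let
$$\ell_{F,D}(\zeta)=d_F^{-1}\log|r^{w_F}F(z+r\zeta)|.$$
Let $A_F(D)$ be the mean of $\ell_{F,D}$ over the unit disc. Let $E(D)$ be the largest of the means of $|\ell_{F,D}-A_F(D)|$ over the unit disc. For $M>0$ put
$$H(D)=M+\max_{F,G\in\mathcal F}|A_F(D)-A_G(D)|.$$
If $D'\subset D$ has half the radius of $D$, then

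$$|A_F(D')-A_F(D)|\le4E(D)+k,\qquad |H(D')-H(D)|\le8E(D)+2k.\tag{3}$$

For $0<\alpha\le1/18$ and $M\ge2k/\alpha$, call $D$ *active* if $E(D)>\alpha H(D)$. If $D$ is not active, both bounds in (3) are at most $9\alpha H(D)\le H(D)/2$.

*Step 1: for some $\alpha$, active discs exist for every $M$.* Suppose there is no active disc for a given pair $\alpha,M$. Apply (3) to the discs $D(0,r)$ with $r=2^j$. We find that $H$, $E$ and all $A_F$ are $O(r^\beta)$, where $2^{-\beta}=1-9\alpha$. By the submean inequality, every $F\in\mathcal F$ has order at most $\beta$. By Lemma 6, this cannot happen for arbitrarily small $\alpha$. Fix an $\alpha$ for which it never happens.

*Step 2: selection.* Start from an active disc $D(z,r)$. If some active disc of radius $r/2$ has its centre in $D(z,Mr)$, pass to that disc and repeat.

This process stops. Indeed, all the discs lie in a compact set. On discs in this set $E$ is bounded, because $\log|z-z_0|$ has bounded mean oscillation. For an independent pair, $|W(f,g)|\le C\max(|f|,|g|)^2$ on this set, because the spherical derivative of $f/g$ is continuous. Hence a disc $D$ of radius $r$ satisfies
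$$H(D)\ge-\tfrac12\log(Cr)-2E(D).$$
So sufficiently small discs are not active.

*Step 3: the limit.* Let $M=\nu\to\infty$, and use the final disc $D_\nu=D(z_\nu,r_\nu)$ as the unit disc. Put $T=H(D(0,\frac12))\ge\nu$ and $c_\nu=\exp(-A_{f_1}(D(0,\frac12)))$.

No disc of radius $1/2$ centred in $D(0,\nu)$ is active. Two such discs with centres at most $1/2$ apart contain a common disc of radius $1/4$. Applying (3) along chains of these discs shows that all the functions $T^{-1}(\ell_{F,D_\nu}+\log c_\nu)$ are bounded in $L^1_{\rm loc}$. By (S1), all the limits $[F]$ exist along a subsequence.

Suppose that every $[f_j]$ is constant. By Lemma 3, every $[F]$ is then bounded above, hence constant. So $E(D_\nu)=o(T)$, and (3) gives $H(D_\nu)=T+o(T)$. This contradicts the activity of $D_\nu$. ∎

**Proof of Theorem 1(a).** Suppose $f,g$ are independent, and apply Proposition 7 to them. Then $m=\max([f],[g])=\max_\varepsilon[F_\varepsilon]$ is nonconstant. Put $\sigma=[W(f,g)]$, so that $\sigma\le2m$.

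At almost every flat point, $\nabla m=0$. At almost every other point, Lemmas 3 and 5 give $\sigma=[F_\eta]+m$. By (S2), at these points $2\partial m=\gamma$ and $2\partial\sigma=(1+\theta)\gamma$. Therefore

$$\nabla\sigma\cdot\nabla(\sigma-2m)=(|\theta|^2-1)|\gamma|^2\ge\kappa|\nabla\sigma|^2,\qquad \kappa=\frac{n^{1/k}-1}{n^{1/k}+1}>0.$$

The inequality $\nabla\sigma\cdot\nabla(\sigma-2m)\ge\kappa|\nabla\sigma|^2$ also holds at flat points. By Lemma 4, $\sigma$ is constant. Since $\theta\ne-1$, almost every point is flat. Hence $m$ is constant, a contradiction. ∎

## 5. The limit functions when $n=1$

From now on $n=1$. Let $f_1,\dots,f_N$ be distinct solutions with $N\ge3$, so that each is independent of some other one. For an independent pair $f,g$ put

$$p=\frac{f+g}2,\quad q=\frac{f-g}2,\quad h=\frac pq,\quad X=p\,q\,p^{(k)}\,W(f,g).$$

The equation gives

$$p\,q^{(k)}+p^{(k)}q=0,\qquad \varphi\,p=fg\,p^{(k)}.\tag{4}$$

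**Lemma 8.** *In the limit of Proposition 7, suppose that $m=\max([f],[g])$ is nonconstant. Then $[f]=[g]=m$, and there is a Borel set $Z$ with $\Delta m(Z)>0$ and $\Delta[X](Z)=0$.*

*Proof.* Put $u=[p]$, $v=[q]$, $s=u+v$ and $\sigma=[W(f,g)]$. Then $m=\max(u,v)$. With $\kappa=\min(1,1-\cos(\pi/k))$, Lemma 5 gives

$$|\nabla u|=|\nabla v|,\qquad\nabla u\cdot\nabla v\le(1-\kappa)|\nabla u|^2\quad\text{a.e.}\tag{5}$$

Lemma 4, applied to $(u,v)$ and to $(v,u)$, shows that $u,v,m,s\in H^1_{\rm loc}$.

*Step 1: $\Delta s(\{u=v\})=0$.* By (5), $\nabla s\cdot\nabla(u-v)=0$. So (S3) gives
$$\int\chi e^{-t(u-v)^2}d\Delta s=-\int e^{-t(u-v)^2}\nabla\chi\cdot\nabla s.$$
By (S2) and (5), $\nabla s=0$ a.e. on $\{u=v\}$. Let $t\to+\infty$.

*Step 2: $\Delta m(\{u=v\})>0$.* Otherwise (S4) gives $\Delta m\le\Delta s$. Then $\min(u,v)=s-m$ agrees a.e. with a subharmonic function $a\le m$. By (5), Lemma 4 applies to $(a,m)$, so $a$ is constant. Since $|\nabla m|=|\nabla a|$, this makes $m$ constant, a contradiction.

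*Step 3: the set $Z$.* Let $(a,b)$ be either $(\sigma,s)$ or $([p^{(k)}],u)$. By Lemma 3, $a\le b$, and $\nabla m=0$ a.e. on $\{a<b\}$. Apply (S3) to the truncations $a_M,b_M$, with $y=m$ and $\Psi(t)=t^2/(1+t^2)$. The right side vanishes, so $\Delta m(\{a_M<b_M\})=0$. Letting $M\to\infty$ gives $\Delta m(\{a<b\})=0$.

Consequently
$$Z=\{u=v>-\infty,\ \sigma=s,\ [p^{(k)}]=u\}$$
has full $\Delta m$-measure in $\{u=v\}$. In particular $\Delta m(Z)>0$. Also $[X]\le2s+u$, with equality on $Z$. So (S4) and Step 1 give $\Delta[X](Z)=0$.

*Step 4: $[f]=m$.* Since $W(f,g)=2W(f,p)=-2W(f,q)$, we have $\sigma\le[f]+\min(u,v)$. Thus

$$\sigma+m\le[f]+s.\tag{6}$$

As $[f]\le m$, equality holds in (6) on $Z$. By (S4) and Step 1, $\Delta m\le\Delta[f]$ on $Z$.

On $\{u>v\}$, the identity $m=\max([f],v)$ shows that $[f]>v$. So $\Delta m=\Delta[f]$ there by (S4). The same holds on $\{v>u\}$.

Hence $\Delta m\le\Delta[f]$ on $\mathbb C$. So $[f]-m$ agrees a.e. with a nonpositive subharmonic function, and is constant. By (6), it vanishes a.e. on the set of non-flat points, which has positive area. Thus $[f]=m$, and likewise $[g]=m$. ∎

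Number the solutions so that $[f_1]$ is nonconstant and $f_2\neq\pm f_1$. Applying Lemma 8 to each independent pair $f_1,f_j$ shows that all the $[f_j]$ equal one function $m$. From now on fix $f=f_1$ and $g=f_2$.

For a disc $B$ put
$$S(B)=\frac1\pi\int_B(h^\#)^2,\qquad L(B)=\int_{\partial B}h^\#\,|dz|,\qquad h^\#=\frac{|h'|}{1+|h|^2}.$$
These quantities are invariant under affine changes of variable. The next lemma concerns the original, unscaled functions.

**Lemma 9.** *There are discs $B=B_\nu$ such that $S=S(B)\to\infty$ and $L(B)=o(S)$, each $f_j$ has $S+o(S)$ zeros in $B$, and $X$ has $o(S)$ zeros in $B$.*

*Proof.* Work in the coordinate of Proposition 7, and let $\beta>0$. By Lemma 8 and the differentiation theorem for measures, there is a disc $D=D(z,r)$ with
$$\Delta[X](\overline D)<\beta\,\Delta m(D),\qquad\Delta m(\partial D)=0.$$

The measure $\frac1{4\pi}\Delta\log(|p|^2+|q|^2)$ is the sum of $\pi^{-1}(h^\#)^2\,dx\,dy$ and the counting measure of the common zeros of $p$ and $q$. Divided by $T$, it tends to $\Delta m/2\pi$. The counting measure of the zeros of each $f_j$, divided by $T$, has the same limit.

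By Cauchy–Schwarz, $\int_r^{r+1}L(D(z,t))^2dt=O(T)$. So some $t\in[r,r+T^{-1/2}]$ has $L(D(z,t))=O(T^{3/4})$. For large $\nu$, the disc $D(z,t)$ satisfies the assertions with errors $O(\beta S)$. Let $\beta\to0$ along a diagonal sequence, and return to the original coordinate. ∎

## 6. Reduction to a model equation

The *jet* of $y$ at a point is $(y,y',\dots,y^{(k-1)})$. We use the following compactness principle.

**(L)** Let entire functions $y_\nu$ solve monic linear equations of order $k$. Suppose the coefficients and right sides converge locally uniformly to holomorphic functions outside a closed discrete set. If the jets are bounded at one point outside that set, then a subsequence of $y_\nu$ converges locally uniformly in $\mathbb C$.

This follows from Gronwall's inequality along paths, the maximum principle and Montel's theorem. From now on, convergence of functions is locally uniform.

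**Lemma 10.** *Let $y_\nu$ be entire, with $y_\nu y_\nu^{(k)}\to\varphi_0\not\equiv0$. Along a subsequence, one of the following holds.*

*(i) $y_\nu$ tends to an entire solution of $yy^{(k)}=\varphi_0$.*

*(ii) $y_\nu\to\infty$ on $\{\varphi_0\ne0\}$, and suitable constant multiples of $y_\nu$ tend to a nonzero polynomial of degree less than $k$.*

*Proof.* The sequence is normal on $\{\varphi_0\neq0\}$; this observation also appears in [10]. Indeed, otherwise Zalcman's lemma gives a nonconstant zero-free entire function $Y$ with $YY^{(k)}=0$, which is impossible.

A finite limit gives (i) by the maximum principle. If the limit is $\infty$, then $y_\nu^{(k)}/y_\nu\to0$ on $\{\varphi_0\ne0\}$. Normalize the jets at one point to have norm $1$ and apply (L). ∎

**Lemma 11.** *Let $a-b=1$ and $a^k+b^k=0$. The only entire solutions of*

$$yy^{(k)}=a^k(e^{2az}-e^{2bz})\tag{7}$$

*are the four functions $\pm e^{az}\pm e^{bz}$.*

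*Proof.* Since $|a|=|b|$, we have $\operatorname{Re}a=\frac12$. Put $w=e^{-az}y$ and $x=\operatorname{Re}z$.

If $\operatorname{Re}z_\nu\to+\infty$, Lemma 10 applies to $e^{a\zeta}w(z_\nu+\zeta)$, with $\varphi_0=a^ke^{2a\zeta}$. No limit can vanish anywhere, so $|w|$ is bounded below on a right half-plane. By Liouville's theorem, every finite limit of $w(z_\nu+\zeta)$ is constant, and hence equals $\pm1$.

The cluster set of $w$ as $x\to+\infty$ is connected. So $w$ tends to one of $1,-1,\infty$, uniformly in $\operatorname{Im}z$. In the last case the polynomials in Lemma 10(ii) are zero-free, so $y'/y\to0$. Then $w'/w\to-a$, and $w\to0$ along the positive axis, a contradiction. Thus $w\to\epsilon_1=\pm1$.

The functions $e^{a\zeta}w(\zeta+\pi il)$, $l\in\mathbb Z$, all solve (7). They are uniformly bounded at a point far to the right. By Lemma 10, $w$ is bounded on every vertical strip.

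Put $r=\epsilon_1w-1\not\equiv0$ and $M(x)=\sup_{\operatorname{Re}z=x}|r(z)|$. Then $\log M$ is convex and tends to $-\infty$. Its slope increases to a limit $-\lambda\le0$. Equation (7) reads

$$\big((\partial+a)^k+a^k\big)r=a^k\,\frac{r^2-e^{-2z}}{1+r}.$$

Suppose $\lambda<1$. Choose $z_\nu$ with $x_\nu=\operatorname{Re}z_\nu\to+\infty$ and $|r(z_\nu)|\ge M(x_\nu)/2$. A subsequence of $r(z_\nu+\zeta)/M(x_\nu)$ tends to a nonzero entire function bounded by $e^{-\lambda\operatorname{Re}\zeta}$. This limit is a multiple of $e^{-\lambda\zeta}$.

The right side above is $o(M(x_\nu))$, so $(a-\lambda)^k=-a^k$. Taking absolute values gives $\lambda=0$, and then $a=0$, which is false. Hence $\lambda\geq 1$, and $r=O(e^{-x})$ as $x\to+\infty$.

The substitution $z\mapsto-z$, $(a,b)\mapsto(-b,-a)$ gives $e^{-bz}y=\epsilon_2+O(e^{x})$ as $x\to-\infty$, with $\epsilon_2=\pm1$. Therefore
$$e^{-(a+b)z/2}\big(y-\epsilon_1e^{az}-\epsilon_2e^{bz}\big)=O(e^{-|x|/2})$$
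in the whole plane. By Liouville's theorem it vanishes. ∎

**Proposition 12.** *There are $a,b$ as in Lemma 11, points $z_\nu$ and constants $\rho_\nu,C_\nu\ne0$ such that, for every $j$, the sequence $C_\nu f_j(z_\nu+\rho_\nu\zeta)$ tends to one of the functions $\pm e^{a\zeta}\pm e^{b\zeta}$.*

*Proof.* Use the discs $B$ of Lemma 9. An *island* over a domain $U$ is a component of $h^{-1}(U)$ that is relatively compact in $B$. It is *simple* if $h$ is injective on it. We use Ahlfors's theorem [14, Ch. 5]: over three analytic Jordan domains with disjoint closures, the total number of islands is at least $S(B)-CL(B)$, where $C$ depends only on the domains.

*Step 1: zeros.* Let $P=\{z\in B:h(z)=\pm1\}$. Its points are zeros of $fg$, so $|P|\le2S+o(S)$. By (4), at every point

$$\operatorname{ord}f_j\le\operatorname{ord}(fg)+\operatorname{ord}p^{(k)}\le1+\operatorname{ord}X.$$

So only $o(S)$ zeros of $f_j$ in $B$ lie at zeros of $X$. The others are simple and belong to $P$. Hence each $f_j$ vanishes at $S+o(S)$ points of $P$.

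*Step 2: inverse branches of $\log h$.* Fix an integer $R\ge2k$. Choose an analytic Jordan domain $U\Subset\mathbb C\setminus\{0\}$ containing
$$\{e^t:|\operatorname{Re}t|\le R,\ -\pi/4\le\operatorname{Im}t\le5\pi/4\}.$$

Islands over small discs about $0$ and $\infty$ contain zeros of $X$, so there are $o(S)$ of them. By Ahlfors's theorem there are at least $S-o(S)$ islands over $U$. Their degrees sum to at most the number of zeros of $g=q(h-1)$, which is $S+o(S)$. Hence $S-o(S)$ of them are simple and contain no zero of $X$. Each such island contains two points of $P$. The same holds over $-U$.

Call $z\in P$ *regular* if it lies in such an island over $U$ and in such an island over $-U$. Then $|P|=2S+o(S)$, and all but $o(S)$ points of $P$ are regular. For regular $z$, the branch $\psi_z$ defined by
$$\psi_z(0)=z,\qquad h(\psi_z(t))=h(z)e^t$$
exists for $|\operatorname{Re}t|<R$, $|\operatorname{Im}t|<5\pi/4$.

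Put $\tau^{\pm1}z=\psi_z(\pm\pi i)\in P$. Both maps are injective on the regular points. So, for all but $o(S)$ points $z\in P$, the iterates $\tau^lz$ with $|l|\le R$ are defined and regular. For these $z$, consecutive branches glue together. They give a map $\psi_z:D(0,R)\to B\setminus\{X=0\}$.

*Step 3: most branches are injective.* Suppose $\psi_z$ is not injective. Then $\psi_z(t)=\psi_z(t+2\pi il)$ for some $t$ and some integer $l$ with $0<\pi l<R$. Since $h$ is locally univalent on the image, this identity persists throughout $D(0,R)\cap D(-2\pi il,R)$.

Thus $\Gamma=\psi_z([-\pi il,\pi il])$ is a component of $\{|h|=1\}$. It is a Jordan curve in $B$ through $z$, and it contains fewer than $R$ points of $P$.

Distinct curves of this kind are disjoint. To each one attach the region inside it and outside the other such curves that it surrounds. These regions are disjoint. By the maximum principle, each contains a zero or pole of $h$, hence a zero of $X$. So there are only $o(S)$ such curves.

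Now let $R=R_\nu\to\infty$ slowly. We obtain a set $P'\subset P$ with $|P\setminus P'|=o(S)$ such that, for $z\in P'$, the map $\psi_z$ is univalent on $D(0,R_\nu)$ and omits the zeros of $X$.

*Step 4: the model at any sequence $z_\nu\in P'$.* Put $\rho_\nu=\psi_{z_\nu}'(0)$, and use the coordinate $z=z_\nu+\rho_\nu\zeta$. By Koebe's growth theorem, $(\psi_{z_\nu}-z_\nu)/\rho_\nu$ tends to the identity. So, along a subsequence:

- $h\to\pm e^\zeta$;
- the points $\tau^lz_\nu$ tend to $\zeta=\pi il$;
- $q$ is eventually zero-free on each compact set.

Substituting $p=hq$ in (4) gives
$$2q^{(k)}+\sum_{l=1}^k\binom kl\frac{h^{(l)}}h\,q^{(k-l)}=0.$$
By (L), along a subsequence suitable multiples $C_\nu q$ tend to a nonzero solution of $((\partial+1)^k+\partial^k)q_0=0$. This solution is zero-free and of exponential type. We may therefore take it to be $e^{b\zeta}$, with $(b+1)^k+b^k=0$.

Put $a=b+1$. Then $C_\nu p\to\pm e^{a\zeta}$. Hence the common right side of the equations for the rescaled $f_j$ tends to the right side of (7).

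*Step 5: all the solutions converge simultaneously.* For $z\in P'$, let $N_j(z)$ be the number of $l\in\{0,\dots,2k-1\}$ with $f_j(\tau^lz)=0$. Apply Lemma 10 to the rescaled $f_j$ along a sequence as in Step 4.

In case (i), Lemma 11 shows that the limit vanishes at exactly $k$ of these $2k$ points $\pi il$. So eventually $N_j(z_\nu)\le k$. In case (ii), eventually $N_j(z_\nu)\le k-1$. The sequence was arbitrary, so $N_j\le k$ on all of $P'$ for large $\nu$.

On the other hand, Step 1 and the injectivity of $\tau^l$ give
$$\sum_{z\in P'}N_j(z)=2kS+o(S)=k|P'|+o(S).$$
Hence $N_j=k$ at all but $o(S)$ points of $P'$. Choose $z_\nu\in P'$ with $N_j(z_\nu)=k$ for every $j$. Case (ii) is then excluded for every $j$, and Lemma 11 finishes the proof. ∎

## 7. Compatibility conditions

It remains to show that at most $\mu_k$ of the $f_j$ can have the same limit in Proposition 12. After an affine change of variable and multiplication by a constant, that limit is
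$$y_0=e^z+e^{\omega z},\qquad\omega=b/a,\qquad\omega^k=-1.$$
Put $\delta=1-\omega$ and $\xi=e^{\delta z}$. The linearized operator is
$$\mathcal Ly=y_0y^{(k)}+y_0^{(k)}y=e^{\omega z}\big((\xi+1)y^{(k)}+(\xi-1)y\big).$$

### 7.1. The linearized equation

An *exponential polynomial* is a finite sum $\sum c_\lambda(z)e^{\lambda z}$ with polynomial coefficients.

**Lemma 13.** *If $y$ is entire and $\mathcal Ly$ is an exponential polynomial, then so is $y$.*

*Proof.* Let $V$ be the span of the translates of $e^{-\omega z}\mathcal Ly$. The entire functions $Y$ with $e^{-\omega z}\mathcal LY\in V$ form a finite-dimensional space. This space is invariant under translation by $2\pi i/\delta$. If $\mathbf Y$ is a column of basis elements, then $e^{-zA}\mathbf Y$ is periodic for a suitable matrix $A$. Its entries are therefore holomorphic functions of $\xi\in\mathbb C\setminus\{0\}$.

At both ends of a period strip, $(\xi-1)/(\xi+1)$ is bounded. By Gronwall's inequality, $\mathbf Y$ grows at most exponentially there. So the entries are Laurent polynomials in $\xi$. ∎

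For $y=\sum c_\lambda e^{\lambda z}$, the coefficient of $e^{(\lambda+\omega)z}$ in $\mathcal Ly$ is

$$\big((\partial+\lambda)^k-1\big)c_\lambda+\big((\partial+\lambda-\delta)^k+1\big)c_{\lambda-\delta}.\tag{8}$$

Each coset of $\delta\mathbb Z$ can thus be treated separately. We need two observations.

**(A)** Suppose the coset $\lambda_j=\lambda_0+j\delta$ avoids the unit circle. Then the operators in (8) preserve the degrees of polynomials. Suppose the values of (8) are prescribed constants, vanishing outside $j_0\le j\le j_1$. Then the $c_{\lambda_j}$, if they exist, are uniquely determined constants, vanishing outside $j_0\le j<j_1$.

**(B)** Suppose roots of unity satisfy $\alpha_1-\alpha_2=l(\alpha_3-\alpha_4)\ne0$ with an integer $l\ge2$. Then $l=2$, $\alpha_2=-\alpha_1$ and $\alpha_3-\alpha_4=\alpha_1$. Indeed, every conjugate of the nonzero algebraic integer $\alpha_3-\alpha_4$ has modulus at most $2/l$, while their product has modulus at least $1$.

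**Lemma 14.** *If $\gcd(k,6)=1$, then $\mathcal Ly=0$ has no nonzero entire solution. Otherwise its entire solutions are the multiples of*

- *$y_1=e^{-z}+e^{-\omega z}$, if $k$ is even;*
- *$y_1=\xi^{-1}+2+\xi$, if $k\equiv3\pmod6$ and $\omega=e^{\pm\pi i/3}$.*

*For $k\equiv3\pmod 6$ and any other $\omega$, there is no nonzero entire solution.*

*Proof.* Take a coset on which a solution has nonzero coefficients. Let $\lambda_-$ and $\lambda_+=\lambda_-+l\delta$ be its first and last exponents there. By (8), $\lambda_-^k=1$, $\lambda_+^k=-1$, and $c_{\lambda_-}$ is constant. In particular $l\ge1$.

If $l=1$, the equality $\lambda_+-\lambda_-=1-\omega$ of chords of the unit circle gives $(\lambda_+,\lambda_-)=(1,\omega)$ or $(-\omega,-1)$. Only the second is possible, and it requires $k$ to be even.

If $l\ge2$, then (B) gives $\lambda_\pm=\pm\delta$ and $|\delta|=1$. So $\omega=e^{\pm\pi i/3}$ and $k\equiv3\pmod6$.

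In each case $\lambda_-$ is unique, so the constant $c_{\lambda_-}$ determines the solution. Substitution shows that the stated functions are solutions. ∎

### 7.2. Coalescing solutions

**Lemma 15.** *Let $r\ge1$. For each $\nu$, let $g_0,\dots,g_r$ be distinct entire functions with the same product $g_ig_i^{(k)}$. Suppose they all tend to $y_0$. Then we are in a case of Lemma 14 where $y_1$ exists, and there are entire functions $y_2,\dots,y_r$ with*

$$\mathcal Ly_s=-\sum_{l=1}^{s-1}y_l\,y_{s-l}^{(k)}\qquad(2\le s\le r).\tag{9}$$

*Proof.* A difference $d=g_i-g_j$ satisfies $g_id^{(k)}+g_j^{(k)}d=0$. Normalize its jet at $0$ and apply (L). This gives a nonzero element of $\ker\mathcal L$, so $y_1$ exists.

Note that $y_1(0)\ne0$, and put $\ell(y)=y(0)/y_1(0)$. The same argument shows that the numbers $t_i=\ell(g_i)$ are distinct for large $\nu$.

Form the divided differences $g[i_0,\dots,i_s]$ of the $g_i$ with respect to the nodes $t_i$. Their $\ell$-value is $1$ for $s=1$ and $0$ for $s\ge2$. The Leibniz rule for divided differences gives
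$$\sum_{l=0}^sg[i_0,\dots,i_l]\;g[i_l,\dots,i_s]^{(k)}=0\qquad(s\ge1).$$

We show by induction that all differences of order $s$ tend to one function $y_s$. The displayed identity is a linear equation for $g[i_0,\dots,i_s]$, and by the induction hypothesis its data converge. If the jets at $0$ were unbounded, normalizing them and applying (L) would give a nonzero element of $\ker\mathcal L\cap\ker\ell$. There is no such element, so the jets are bounded and (L) applies.

Every subsequential limit solves (9), with right side $0$ when $s=1$, and has the prescribed $\ell$-value. These two conditions determine it uniquely. ∎

**Lemma 16.** *If $k$ is even, no entire $y_2$ satisfies (9).*

*Proof.* The equation is $\mathcal Ly_2=e^{-2\omega z}-e^{-2z}$. The relevant coset is
$$\lambda_j=-2-\omega+j\delta=-\tfrac32(1+\omega)+(j-\tfrac12)\delta.$$
The vectors $1+\omega\ne0$ and $\delta$ are orthogonal, and $|1+\omega|^2+|\delta|^2=4$. Hence $|\lambda_j|>1$. By (8) and (A), there are constants $c_0,c_1$ with

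$$(\lambda_0^k-1)c_0=-1,\qquad(\lambda_0^k+1)c_0+(\lambda_1^k-1)c_1=0,\qquad(\lambda_1^k+1)c_1=1.$$

Elimination gives $\lambda_0^k+\lambda_1^k=0$. So $\rho=(1+2\omega)/(2+\omega)$ is a root of unity, and $1-\rho\omega=2(\rho-\omega)$. Both sides are nonzero, since $\omega^2\ne1$.

By (B), $\rho\omega=-1$ and $\rho-\omega=1$. Thus $\omega^2+\omega+1=0$, which contradicts $\omega^k=-1$. ∎

**Lemma 17.** *If $k\equiv3\pmod6$ and $\omega=e^{\pm\pi i/3}$, no entire $y_2,y_3$ satisfy (9).*

*Proof.* By conjugation we may take $\omega=e^{\pi i/3}$, so $\delta=\bar\omega$. Put $A=(-i\sqrt3)^k$. This number is purely imaginary, and $1-A^2=1+3^k$.

For $j=-2,-1,0,1$, the numbers $(j\delta-\omega)^k$ are $A,-1,1,A$. Using (8), one checks that

$$Y=e^{-\omega z}\Big(\frac{\xi^{-2}+\xi^{-1}}{1-A}+\frac{\xi^{-1}+1}2+\frac{1+\xi}{1+A}\Big)$$

satisfies
$$\mathcal LY=-\xi^{-2}-2\xi^{-1}+2\xi+\xi^2=-y_1y_1^{(k)}.$$
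So $y_2=Y+cy_1$ for some constant $c$. Then $y=2cY-y_3$ solves

$$\mathcal Ly=y_1Y^{(k)}+Yy_1^{(k)}=e^{-\omega z}\sum_{j=-3}^2s_j\xi^j,$$

where
$$s_2=\frac{A-1}{A+1},\qquad s_1=1+s_2,\qquad s_0=1-\frac{4A}{1-A^2},\qquad s_{-1-j}=-\overline{s_j}.$$

The relevant exponents of $y$ are $j\delta-2\omega$. Their $k$-th powers are $M_j=-(j+1-i\sqrt3)^k$. We have $|M_j|>1$ and $M_{-2-j}=-\overline{M_j}$. By (A), the corresponding coefficients $d_j$ are constants supported in $-3\le j\le1$, uniquely determined by

$$(M_j-1)d_j+(M_{j-1}+1)d_{j-1}=s_j.$$

The sequence $\overline{d_{-2-j}}$ solves the same system. Hence $d_{-1}$ is real.

Now $M_0=2^k$ and $M_{-1}=-A$. The equations for $j=2,1,0$ give
$$d_1=\frac{s_2}{M_1+1},\qquad d_0=\frac{1+2d_1}{2^k+1},$$
$$\frac{1-A^2}2\,d_{-1}=\frac{1+A}{2^k+1}-\frac{2A(1+A)}{1-A^2}-\frac{2^k-1}{2^k+1}\cdot\frac{A-1}{M_1+1}.$$

Taking imaginary parts, we obtain

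$$\frac1{2^k+1}-\frac2{3^k+1}=\frac{2^k-1}{2^k+1}\cdot\frac1{\operatorname{Im}A}\operatorname{Im}\frac{A-1}{M_1+1}.$$

For $k=3$ we have $A=3\sqrt3\,i$ and $M_1=10+9\sqrt3\,i$. The two sides are then $5/126$ and $7/234$, which differ.

For $k\ge9$, the left side exceeds $2^{-k-1}$. Since $|M_1|=7^{k/2}$, the right side has modulus less than $2\cdot7^{-k/2}<2^{-k-1}$. This is again a contradiction. ∎

**Proof of Theorem 1(b).** Let $f_1,\dots,f_N$ be distinct entire solutions, with $N\ge3$. By Proposition 12, after a common rescaling each tends to one of four functions. By Lemmas 14–17, at most $\mu_k$ of them have the same limit. Hence $N\le4\mu_k$. ∎

## References

1. T. W. Ng, C. F. Wu, *Nonlinear Loewy factorizable algebraic ODEs and Hayman's conjecture*, arXiv:1710.08593.
2. A. Eremenko, *Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation*, arXiv:nlin/0504053.
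3. Q. Wang, P. C. Hu, *On zeros and periodicity of entire functions*, Acta Math. Sci. 38 (2018), 209–214.
4. K. Liu, P. Y. Yu, *A note on the periodicity of entire functions*, Bull. Aust. Math. Soc. 100 (2019), 290–296.
5. X. L. Liu, R. Korhonen, *On the periodicity of transcendental entire functions*, Bull. Aust. Math. Soc. 101 (2020), 453–465.
6. K. Liu, Y. M. Wei, P. Y. Yu, *Generalized Yang's conjecture on the periodicity of entire functions*, Bull. Korean Math. Soc. 57 (2020), 1259–1267.
7. W. Lü, X. Zhang, *On the periodicity of entire functions*, Results Math. 75 (2020), no. 4.
8. Z. Latreuch, M. A. Zemirni, *On a theorem of A. and C. Rényi and a conjecture of C. C. Yang concerning periodicity of entire functions*, Anal. Math. 48 (2022), 111–125.
9. D. H. Zhao, S. S. Yang, C. C. Yang, L. W. Liao, *Periodicity of entire solutions of $ff''=H^2$*, arXiv:2611.23511.
10. S. S. Yang, D. H. Zhao, C. C. Yang, L. W. Liao, *On the periodicity of meromorphic functions of the form $ff^{(k)}$*, arXiv:2611.18185.
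11. L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.
12. B. Fuglede, *Some properties of the Riesz charge associated with a δ-subharmonic function*, Potential Anal. 1 (1992), 355–371.
13. M. Sodin, *Hahn decomposition for the Riesz charge of δ-subharmonic functions*, Math. Scand. 83 (1998), 277–282.
14. W. K. Hayman, *Meromorphic Functions*, Clarendon Press, 1964.
15. L. Zalcman, *Normal families: new perspectives*, Bull. Amer. Math. Soc. 35 (1998), 215–230.
16. A. Eremenko, M. Sodin, *The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory*, St. Petersburg Math. J. 3 (1992), 109–136.
17. T. Bergkvist, H. Rullgård, *On polynomial eigenfunctions for a class of differential operators*, Math. Res. Lett. 9 (2002), 153–171.
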